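\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Nondegeneracy and exact multiplicity of single-peaked solutions
for bistable scalar field equations in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of the Dirichlet problem for
$-\Delta u=\lambda u(u^{m}-a)(1-u^{m})$, which includes the Nagumo and the
cubic--quintic equations. For the Nagumo equation the exact number of solutions
at every $\lambda$ has been known in intervals and balls. In any smooth planar
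domain with positive boundary curvature, we prove that there is no positive
solution below a threshold $\lambda_{0}$, exactly one at $\lambda_{0}$, and
exactly two with a single critical point for every $\lambda>\lambda_{0}$. These
two are nondegenerate and have Morse indices zero and one. If the domain has two
axes of symmetry, as an ellipse does, they are the only positive solutions. We
also show that, in convex domains of any dimension, every positive solution other
than the maximal one is unstable.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification}~35J61, 35B09, 35B32, 35B35

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq}
-\Delta u=\lambda f(u),\quad u>0\quad\mbox{in $\Omega$},\qquad
u=0\quad\mbox{on $\partial\Omega$},
\end{equation}
where $\lambda>0$, $\Omega\subset\R^{d}$ is a bounded convex domain, and $f$ is a
bistable nonlinearity (see Assumption \ref{ass}). The model case
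$f(u)=u(u-a)(1-u)$ describes a population with a strong Allee effect in a habitat
with hostile boundary. For large $\lambda$ there are at least two solutions
(see \cite{Rab}): a stable one, and an unstable one which lies between it and
zero.

The exact multiplicity problem asks whether there is a threshold $\lambda_{0}$
such that \eqref{eq} has no solution, one solution or two solutions according as
$\lambda<\lambda_{0}$, $\lambda=\lambda_{0}$ or $\lambda>\lambda_{0}$. For the
model case this was proved by Smoller and Wasserman \cite{SW} in an interval, by
Korman, Li and Ouyang \cite{KLO} in a disc, and by Ouyang and Shi \cite{OS} in
balls of any dimension; see also \cite{GP,Wei}. These proofs work with the radial
ordinary differential equation. In other domains, singular perturbation methods
describe particular solutions for large $\lambda$ (see \cite{CS,DW}). In doubly
symmetric planar domains the solutions lie on curves parametrized by their
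maximum (see \cite{HK} and also \cite{DGP}), but this does not count the turning
points. We know of no domain in the plane, other than a disc, in which the number
of solutions has been determined for all $\lambda$.

For the pure power $f(u)=u^{p}$, uniqueness in convex planar domains was recently
proved in \cite{BCDT,CLPZY}, after the work of Lin \cite{Lin} on ground states.
Those arguments rest on the scaling invariance of the equation. A bistable
equation has no such invariance, and its solution curve does turn. So there are
two things to prove: that the second eigenvalue of the linearized operator never
vanishes, and that the first one vanishes only once.

We work under the following hypotheses.
\begin{assumption}\label{ass}
\begin{enumerate}
\item There are an integer $m\ge1$ and a number $0<a<\frac{1}{m+1}$ such that
\begin{equation}\label{f}
f(u)=u(u^{m}-a)(1-u^{m}).
\end{equation}
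\item The domain $\Omega\subset\R^{d}$ is bounded and convex, with $C^{\infty}$
boundary.
\end{enumerate}
\end{assumption}

\begin{remark}
The cases $m=1$ and $m=2$ are the Nagumo and the cubic--quintic nonlinearities.
The upper bound on $a$ is equivalent to $\int_{0}^{1}f>0$, which is necessary for
the existence of a solution (see \cite{CS}).
\end{remark}

\begin{notation}
\begin{enumerate}
\item For a solution $u$ of \eqref{eq}, let $\mu_{1}(u)<\mu_{2}(u)\le\cdots$ be
the Dirichlet eigenvalues of
\[
L_{u}:=-\Delta-\lambda f'(u).
\]
We call $u$ nondegenerate if none of them is zero. The number of negative ones is
the Morse index of $u$.
\item We call a solution single-peaked if it has exactly one critical point.
\item Problem \eqref{eq} is solvable exactly when $\lambda\ge\lambda_{0}$, for
some $\lambda_{0}=\lambda_{0}(\Omega)>0$, and it then has a maximal solution
$\overline{u}_{\lambda}$ (see Lemma \ref{basic}).
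\end{enumerate}
\end{notation}

Our main result is the following count.
\begin{theorem}\label{main}
Let $d=2$, let Assumption \ref{ass} hold, and let $\partial\Omega$ have positive
curvature.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has no solution for $\lambda<\lambda_{0}$ and
exactly one for $\lambda=\lambda_{0}$.
\item[(ii)] For every $\lambda>\lambda_{0}$ it has exactly two single-peaked
solutions $\underline{u}_{\lambda}<\overline{u}_{\lambda}$. Both are
nondegenerate, and their Morse indices are one and zero, respectively.
\item[(iii)] If $\Omega$ is symmetric with respect to two distinct lines, then
\eqref{eq} has exactly two solutions for every $\lambda>\lambda_{0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) solves the exact multiplicity problem for ellipses and for all smooth,
positively curved domains with dihedral symmetry. Without symmetry we fall short
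of a complete answer: we do not prove that every solution is single-peaked when
$\lambda>\lambda_{0}$. By (ii), this is the only missing statement.
\end{remark}

Theorem \ref{main} is deduced from two spectral results, neither of which needs
symmetry. The first deals with the second eigenvalue.
\begin{theorem}\label{second}
Under the hypotheses of Theorem \ref{main}, every single-peaked solution $u$ of
\eqref{eq} satisfies $\mu_{2}(u)>0$.
\end{theorem}

The other deals with the first eigenvalue and holds in all dimensions.
\begin{theorem}\label{first}
Let $d\ge2$, and let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] If $\lambda>\lambda_{0}$, then $\mu_{1}(\overline{u}_{\lambda})>0$, and
$\mu_{1}(u)<0$ for every other solution $u$.
\item[(ii)] If $\lambda=\lambda_{0}$, then $\overline{u}_{\lambda}$ is the only
solution.
\item[(iii)] The function $\overline{u}_{\lambda}^{\,-m/2}$ is convex for all
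$\lambda\ge\lambda_{0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
To prove Theorem \ref{second}, we take as coordinates the direction $\theta$ of
$-\nabla u$ and Payne's function $P$ (see \cite{Sperb}). The equation becomes a
fully nonlinear equation on a cylinder. A sliding argument then provides a
positive supersolution of its linearization, in place of the missing scaling
invariance. The monotonicity of $(\int_{0}^{u}f)/(uf(u))$ that enters here is of
the kind used for radial solutions in \cite{OS,ST}. The study of nodal lines of
derivatives follows \cite{CC}, and the count of negative directions follows
\cite{Smale}. The datum at the bottom of the cylinder is the flux measure which is
central to \cite{BCDT,CLPZY}.

The proof of Theorem \ref{first} uses a two-point function of the type introduced
for drops by De Philippis and Goldman \cite{DG}, together with the concavity
structure of Kennington \cite{Ken} and Borell \cite{Bor}.
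\end{remark}

Section \ref{s2} collects notation and standard facts. Section \ref{s3} proves an
inequality for one-dimensional action integrals, and Section \ref{s4} applies it
to single-peaked solutions. Theorems \ref{second}, \ref{first} and \ref{main} are
proved in Sections \ref{s5}, \ref{s6} and \ref{s7}, in that order.

\section{Preliminaries}\label{s2}

Assumption \ref{ass} is in force from now on.

\begin{notation}
\begin{enumerate}
\item Put $\alpha:=a^{1/m}$ and $F(s):=\int_{0}^{s}f$. The function $F$ decreases
on $[0,\alpha]$ and increases on $[\alpha,1]$, and
$F(1)=\frac{m}{2(m+2)}(\frac{1}{m+1}-a)>0$. For $0<P<F(1)$, let
$M(P)\in(\alpha,1)$ be the root of $F=P$.

\item For $0<P<F(1)$ and $0\le s\le M(P)$, put
\[
g(s,P):=\sqrt{2(P-F(s))},\quad
I(s,P):=\int_{0}^{s}g(r,P)\,dr,\quad J(P):=I(M(P),P).
\]
Since $f(M(P))>0$, the function $I_{P}=\int_{0}^{s}g^{-1}$ is continuous up to
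$s=M(P)$. Moreover, $J$ is $C^{1}$ and $J'(P)=I_{P}(M(P),P)>0$. We write
$\Gamma(P):=PJ'(P)/J(P)$.

\item For $\zeta<J(P)$, define
\begin{equation}\label{N}
N(P,\zeta):=
\begin{cases}
0&\mbox{if $\zeta\le0$},\\
\int_{0}^{s}g(r,P)^{-3}\,dr&\mbox{if $\zeta=I(s,P)$}.
\end{cases}
\end{equation}
Thus $N$ is nonnegative and nondecreasing in $\zeta$. For $\zeta>0$ it is smooth,
with $N=-I_{PP}(s,P)$ and $N_{\zeta}=g(s,P)^{-4}$.

\item Let $R$ be the rotation of $\R^{2}$ by $\pi/2$. For
$\theta\in S^{1}=\R/2\pi\mathbb{Z}$, put $n:=(\cos\theta,\sin\theta)$ and
$\tau:=Rn$. Let $\Pi$ be the orthogonal projection of $L^{2}(S^{1})$ onto the span
of $\cos\theta$ and $\sin\theta$. Integration by parts gives, for
$h\in C^{2}(S^{1})$,
\[
(h-\Pi h)(\theta)=\frac{1}{2\pi}\int_{0}^{2\pi}(\pi-t)\sin t\,
(h+h'')(\theta+t)\,dt .
\]
The kernel is nonnegative, so
\begin{equation}\label{steiner}
h+h''>0\quad\Longrightarrow\quad h-\Pi h>0 .
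\end{equation}
\end{enumerate}
\end{notation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] Every solution $u$ of \eqref{eq} is smooth on $\overline{\Omega}$ and
analytic in $\Omega$. It satisfies $\alpha<\max u<1$, and $\nabla u\neq0$ on
$\partial\Omega$.
\item[(ii)] There is $\lambda_{0}(\Omega)>0$ such that \eqref{eq} is solvable if
and only if $\lambda\ge\lambda_{0}(\Omega)$. In that case there is a maximal
solution $\overline{u}_{\lambda}$, and $\mu_{1}(\overline{u}_{\lambda})\ge0$. The
number $\lambda_{0}(\Omega)$ does not increase when $\Omega$ is enlarged.
\item[(iii)] If $d=2$ and every critical point of a solution $u$ is a global
maximum point, then $u$ is single-peaked.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{basic}]
Part (i) follows from elliptic regularity, the maximum principle and Hopf's
lemma. These bounds also make the set of solutions compact in
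$C^{2}(\overline{\Omega})$ when $\lambda$ stays in a compact interval.

There is no solution for small $\lambda$, because $f(s)\le s$. For large $\lambda$
the energy has a negative minimum on $\{0\le u\le1\}$, because $F(1)>0$. A solution
on a subdomain, extended by zero, is a weak subsolution, and $1$ is a
supersolution; monotone iteration then gives a maximal solution on $\Omega$.
Together with dilation and compactness, this proves the assertions on
$\lambda_{0}$. If $\mu_{1}(\overline{u}_{\lambda})$ were negative, adding a small
multiple of the positive eigenfunction would give a subsolution above
$\overline{u}_{\lambda}$, contrary to maximality.

In (iii) we have $\Delta u<0$ at each critical point. Near such a point the
critical set therefore lies in a regular analytic arc $\{\partial_{e}u=0\}$. On
this arc $\partial_{Re}u$ either vanishes identically or has isolated zeros. Hence
the critical set consists of finitely many points and Jordan curves. A Jordan
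curve of maximum points would enclose a critical point with a smaller value. So
the critical points are isolated maxima, each of index one, and the
Poincar\'e--Hopf theorem leaves exactly one.
\end{proof}

\section{Estimates for the action integrals}\label{s3}

Given $0<P_{*}<F(1)$, we put
\begin{equation}\label{gc}
\gamma:=\min\{1,\Gamma(P_{*})\}\in(0,1],\qquad
c:=P_{*}J'(P_{*})-\gamma J(P_{*})\ge0 .
\end{equation}
Note that $c=0$ if $\Gamma(P_{*})\le1$.

\begin{lemma}\label{key}
With the constants \eqref{gc}, we have
\begin{equation}\label{key1}
PJ'(P)-\gamma J(P)<c\qquad\mbox{for $0<P<P_{*}$}.
\end{equation}
Moreover, for $0<P\le P_{*}$ and $0<\zeta<J(P)$,
\begin{equation}\label{key2}
W(P,\zeta):=(2-\gamma)N+PN_{P}+(\gamma\zeta+c)N_{\zeta}>0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Put $\sigma:=\gamma-\frac12\in(-\frac12,\frac12]$ and $E(s):=F(s)-\sigma sf(s)$.
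We first determine the sign of $E$. On $(0,\alpha]$ we have $F<0$, $f\le0$ and
\[
F(s)-\tfrac12sf(s)=\frac{m}{2}s^{m+2}\Big(\frac{s^{m}}{m+1}-\frac{1+a}{m+2}\Big)<0 .
\]
Hence $E<0$ there, both for $\sigma\le0$ and for $0<\sigma\le\frac12$. On
$(\alpha,1)$, partial fractions give
\[
\frac{F(s)}{sf(s)}=\frac{1}{2m+2}+\frac{1}{1-a}
\Big(\frac{\alpha^{-2}F(\alpha)}{s^{m}-a}+\frac{F(1)}{1-s^{m}}\Big),
\]
which increases from $-\infty$ to $\infty$. So there is $s_{0}\in(\alpha,1)$ such
that
\begin{equation}\label{signE}
E<0\ \mbox{on $(0,s_{0})$},\qquad
\varphi:=E/f\ \mbox{is positive and increasing on $(s_{0},1)$}.
\end{equation}

From $P=\frac12g^{2}+F$ and $g_{s}=-f/g$ we obtain
\begin{equation}\label{ibp}
\gamma g-\frac{P}{g}=\sigma(sg)_{s}-\frac{E}{g},\qquad
\frac{2-\gamma}{g^{3}}-\frac{3P}{g^{5}}
=-\sigma\Big(\frac{s}{g^{3}}\Big)_{s}-\frac{3E}{g^{5}} .
\end{equation}
Put $G(s,P):=\int_{0}^{s}E/g$. The first identity yields
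$PJ'-\gamma J=G(M(P),P)$. This is negative if $M(P)\le s_{0}$. If $M(P)>s_{0}$,
the substitution $t=g$ gives
\[
G(M(P),P)=\int_{0}^{s_{0}}\frac{E(r)}{g(r,P)}\,dr
+\int_{0}^{g(s_{0},P)}\varphi\big(F^{-1}(P-\tfrac12t^{2})\big)\,dt ,
\]
where $F^{-1}$ takes values in $[\alpha,1]$. By \eqref{signE}, both terms increase
strictly with $P$. Since $G(M(P_{*}),P_{*})=c\ge0$, this proves \eqref{key1}.

Next let $\zeta=I(s,P)$. Then $N_{P}=-3\int_{0}^{s}g^{-5}-g^{-4}I_{P}$, so
\eqref{ibp} gives
\[
W=-3\int_{0}^{s}\frac{E}{g^{5}}\,dr+\frac{c-G(s,P)}{g(s,P)^{4}},\qquad
\frac{\partial W}{\partial s}=\frac{4}{g^{6}}\big\{f\,(c-G)-gE\big\}.
\]
The first formula and \eqref{signE} show that $W>0$ for $s\le s_{0}$. For
$s_{0}<s<M(P)$, we use $c\ge G(M(P),P)$ to get
\[
c-G(s,P)\ge\int_{s}^{M(P)}\frac{\varphi f}{g}\,dr
\ge\varphi(s)\int_{s}^{M(P)}\frac{f}{g}\,dr=\varphi(s)g(s,P).
\]
Thus $\partial W/\partial s\ge0$ in this range, and \eqref{key2} follows.
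\end{proof}

We also need an integrated form of \eqref{key2}.
\begin{lemma}\label{scale}
Assume $\Gamma(P_{*})\le1$, and put
$\Lambda_{\kappa}:=J(\kappa P_{*})/J(P_{*})$. If $0<\kappa<1$, $0<P<P_{*}$ and
$0<\zeta<J(P)$, then
\[
\Lambda_{\kappa}\zeta<J(\kappa P),\qquad
N(\kappa P,\Lambda_{\kappa}\zeta)<\kappa^{-2}\Lambda_{\kappa}N(P,\zeta).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{scale}]
By \eqref{key1}, $\Gamma(\kappa P_{*})\le1$. So Lemma \ref{key} holds with
$(P_{*},\gamma,c)$ replaced by $(\kappa P_{*},\Gamma(\kappa P_{*}),0)$; call the
corresponding function in \eqref{key2} $W_{\kappa}$. Since
$\kappa\partial_{\kappa}\log\Lambda_{\kappa}=\Gamma(\kappa P_{*})$, we have
\[
\kappa\partial_{\kappa}\log\frac{J(\kappa P)}{\Lambda_{\kappa}}
=\Gamma(\kappa P)-\Gamma(\kappa P_{*})<0 .
\]
Comparison with $\kappa=1$ gives the first inequality. The second follows in the
same way from
\[
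\kappa\partial_{\kappa}\big\{\kappa^{2}\Lambda_{\kappa}^{-1}
N(\kappa P,\Lambda_{\kappa}\zeta)\big\}
=\kappa^{2}\Lambda_{\kappa}^{-1}W_{\kappa}(\kappa P,\Lambda_{\kappa}\zeta)>0 .
\qedhere
\]
\end{proof}

\section{Properties of single-peaked solutions}\label{s4}

In this section and the next, $d=2$ and $\partial\Omega$ has positive curvature.
After a dilation we may take $\lambda=1$.

\begin{notation}\label{not4}
Let $u$ be a single-peaked solution, with its critical point placed at the origin.
\begin{enumerate}
\item Define $q$, $\theta$, $P$ and $P_{*}$ by
\[
q:=|\nabla u|,\qquad \nabla u=-q\,n(\theta),\qquad
P:=\tfrac12q^{2}+F(u),\qquad P_{*}:=F(u(0)).
\]
\item Let $X(\theta)$ be the point of $\partial\Omega$ with outer normal
$n(\theta)$, so that $X'=\rho\tau$ with $\rho>0$. Put
$P_{b}(\theta):=\frac12q(X(\theta))^{2}>0$.
\end{enumerate}
\end{notation}

\subsection{The equation on the cylinder}

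For a symmetric $2\times2$ matrix $S$ one has
$(\operatorname{tr}S)\mathrm{Id}-S=R^{T}SR$. The equation for $u$ therefore gives
\begin{equation}\label{gradP}
\nabla P=-R^{T}D^{2}u\,R\nabla u .
\end{equation}
Where $q\neq0$ we have $\nabla\theta=-q^{-1}D^{2}u\,\tau$, and hence
\begin{equation}\label{conj}
\nabla P=q^{2}R\nabla\theta .
\end{equation}

\begin{lemma}\label{coord}
The matrix $D^{2}u(0)$ is invertible, and $(\theta,P)$ is a diffeomorphism from
$\overline{\Omega}\setminus\{0\}$ onto
\[
\mathcal{C}_{+}:=\{(\theta,P)\colon\theta\in S^{1},\ P_{b}(\theta)\le P<P_{*}\}.
\]
In particular, $0<\min P_{b}\le P\le P_{*}<F(1)$ on $\overline{\Omega}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{coord}]
Fix a unit vector $e$, and let $Z$ be the zero set of $w:=\partial_{e}u$ in
$\overline{\Omega}$. It meets $\partial\Omega$ at the two points where $e$ is
tangent. There $\partial_{e}w=-q/\rho\neq0$, so $Z$ is regular and transversal to
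$\partial\Omega$. Since $L_{u}w=0$, the set $Z$ consists of finitely many regular
arcs and closed curves, and finitely many singular points. At a singular point an
even number of arcs meet, at least four, and $w$ alternates in sign between them
(see \cite{HW}).

Orient the regular part of $Z$ by $R^{T}\nabla w$. On $Z$, \eqref{gradP} reads
\begin{equation}\label{onZ}
\nabla P=(\partial_{Re}u)\,R^{T}\nabla w .
\end{equation}
As many arcs enter a singular point as leave it. One boundary point is a source
and the other is a sink. Hence $Z$ contains an oriented simple arc joining the two
boundary points, and whatever remains, if nonempty, contains an oriented Jordan
curve. Such a curve stays connected after the origin is removed, so
$\partial_{Re}u$ has a fixed sign on it. By \eqref{onZ}, $P$ would be strictly
monotone all the way around it, which is absurd.

Thus $Z$ is a single arc without singular points. It passes through the origin.
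Since $e$ is arbitrary, $D^{2}u(0)$ is invertible, $\nabla\theta\neq0$ on
$\overline{\Omega}\setminus\{0\}$, and each level set of $\theta$ is an arc from
$X(\theta)$ to the origin. By \eqref{conj}, this arc is tangent to $\nabla P\ne0$,
and $n\cdot\nabla P=-q^{2}/\rho<0$ at $X(\theta)$. So $P$ increases along it from
$P_{b}(\theta)$ to $P_{*}$. The Jacobian of $(\theta,P)$ is
$q^{2}|\nabla\theta|^{2}>0$, which completes the proof.
\end{proof}

The $\R^{2}$-valued form $P\,dx-\nabla u\,du$ is closed. For instance, its first
component is closed because
\[
\partial_{2}\{P-(\partial_{1}u)^{2}\}+\partial_{1}(\partial_{1}u\,\partial_{2}u)
=(\Delta u+f(u))\,\partial_{2}u=0 .
\]
Let $A\colon\overline{\Omega}\to\R^{2}$ be its primitive with $A(0)=0$. We regard
$x$ and $u$ as functions on $\mathcal{C}_{+}$, and define $H$ on the full cylinder
$\mathcal{C}:=S^{1}\times[0,P_{*})$ by
\begin{equation}\label{H}
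H(\theta,P):=
\begin{cases}
(Px-A(x))\cdot n+I(u,P)&\mbox{if $P\ge P_{b}(\theta)$},\\
\big(PX(\theta)-A(X(\theta))\big)\cdot n&\mbox{if $P\le P_{b}(\theta)$}.
\end{cases}
\end{equation}

\begin{lemma}\label{eqH}
The function $H$ is locally $C^{2,1}$ on $\mathcal{C}$ and smooth on each side of
the curve $P=P_{b}(\theta)$. It satisfies
\begin{equation}\label{zeta}
\zeta:=H+H_{\theta\theta}=
\begin{cases}
I(u,P)&\mbox{if $P\ge P_{b}$},\\
(P-P_{b})\rho&\mbox{if $P\le P_{b}$}.
\end{cases}
\end{equation}
For $0<P<P_{*}$ we have $\zeta<J(P)$ and
\begin{equation}\label{cyl}
H_{PP}+N(P,\zeta)=0 .
\end{equation}
Finally, $H\to J(P_{*})$ and $H_{P}\to J'(P_{*})$ uniformly as $P\to P_{*}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{eqH}]
On $\mathcal{C}_{+}$ put $B:=Px-A$. Then $dB=x\,dP-qn\,du$,
$du=-q\,n\cdot dx$ and $g(u,P)=q$. It follows that
\begin{align*}
dH&=(x\cdot n+I_{P})\,dP+(B\cdot\tau)\,d\theta,\\
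d(B\cdot\tau)&=(x\cdot\tau)\,dP-(B\cdot n)\,d\theta,\\
d(x\cdot n+I_{P})&=I_{PP}\,dP+(x\cdot\tau)\,d\theta .
\end{align*}
This gives \eqref{zeta} and \eqref{cyl} on $\mathcal{C}_{+}$. For $P\le P_{b}$ we
use $(A\circ X)'=P_{b}\rho\tau$ and find
\[
H_{P}=X\cdot n,\quad H_{\theta}=(PX-A(X))\cdot\tau,\quad
H_{P\theta}=X\cdot\tau,\quad H_{PP}=0,\quad \zeta=(P-P_{b})\rho .
\]
All derivatives up to order two agree on $P=P_{b}$, where $u=0$. As $P\to P_{*}$
we have $x\to0$ uniformly, which gives the limits.
\end{proof}

We extend $H$ to $P=P_{*}$ by continuity. Observe that $H$ is concave in $P$, and
that it is affine on $[0,P]$ whenever $\zeta(\theta,P)\le0$.

\subsection{A positive supersolution}

Put $b:=q^{-4}$ for $P>P_{b}$ and $b:=0$ for $P\le P_{b}$. The linearization of
\eqref{cyl} is
\[
\mathcal{D}\psi:=\psi_{PP}+b\,(\psi+\psi_{\theta\theta}).
\]
It annihilates $\cos\theta$, $\sin\theta$, $P\cos\theta$ and $P\sin\theta$. We
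write $\mathcal{T}$ for the span of these four functions.

\begin{proposition}\label{super}
Let $\gamma$ and $c$ be given by \eqref{gc}. There is $\ell\in\mathcal{T}$ such
that
\[
\psi:=PH_{P}-\gamma H-c+\ell
\]
is positive on $\mathcal{C}$. Moreover, $\psi$ is locally $C^{1,1}$ and
$\mathcal{D}\psi\le0$ almost everywhere.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{super}]
For any $\ell\in\mathcal{T}$, differentiating \eqref{cyl} and using \eqref{key2},
we get
\begin{equation}\label{Dpsi}
\mathcal{D}\psi=-W(P,\zeta)<0\quad\mbox{for $P>P_{b}$},\qquad
\mathcal{D}\psi=\psi_{PP}=0\quad\mbox{for $P<P_{b}$}.
\end{equation}
It remains to prove positivity.

Suppose first that $\Gamma(P_{*})\ge1$, so $\gamma=1$, and take $\ell=0$. Then
$\psi_{P}=PH_{PP}\le0$, strictly for $P>P_{b}$, and $\psi\to0$ as $P\to P_{*}$.
Hence $\psi>0$.

Suppose now that $\Gamma(P_{*})<1$, so $c=0$. For $0<\kappa<1$ and
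$0\le P\le\kappa P_{*}$, define
\begin{align*}
H^{\kappa}(\theta,P)&:=\Lambda_{\kappa}H(\theta,P/\kappa),\qquad
V^{\kappa}:=H^{\kappa}-H,\\
D^{\kappa}&:=V^{\kappa}-\Big(1-\frac{P}{\kappa P_{*}}\Big)\Pi V^{\kappa}(\cdot,0)
-\frac{P}{\kappa P_{*}}\Pi V^{\kappa}(\cdot,\kappa P_{*}).
\end{align*}
The function $V^{\kappa}+V^{\kappa}_{\theta\theta}$ equals
$(1-\Lambda_{\kappa})P_{b}\rho>0$ at $P=0$, and $J(\kappa P_{*})-\zeta>0$ at
$P=\kappa P_{*}$. By \eqref{steiner},
\begin{equation}\label{ends}
D^{\kappa}>0\qquad\mbox{at $P=0$ and at $P=\kappa P_{*}$}.
\end{equation}

We claim that $D^{\kappa}>0$ everywhere, for all $0<\kappa<1$. If
$\kappa P_{*}\le\min P_{b}$, then $D^{\kappa}$ is concave in $P$, and the claim
follows from \eqref{ends}. Since $\min D^{\kappa}$ is continuous in $\kappa$, it
suffices to rule out $\min D^{\kappa}=0$. Suppose that this value is attained at
$(\theta,P)$, which is an interior point by \eqref{ends}.

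If $\zeta(\theta,P)\le0$, then $D^{\kappa}(\theta,\cdot)$ is concave on $[0,P]$
and vanishes at $P$ together with its derivative. This gives
$D^{\kappa}(\theta,0)\le0$, against \eqref{ends}. If $\zeta(\theta,P)>0$, then
$D^{\kappa}+D^{\kappa}_{\theta\theta}\ge0$ gives
\[
\zeta^{\kappa}:=\Lambda_{\kappa}\zeta(\theta,P/\kappa)\ge\zeta(\theta,P)>0 .
\]
By \eqref{cyl} and Lemma \ref{scale},
\[
H^{\kappa}_{PP}=-\kappa^{-2}\Lambda_{\kappa}N\big(P/\kappa,\zeta(\theta,P/\kappa)\big)
<-N(P,\zeta^{\kappa})\le-N(P,\zeta(\theta,P))=H_{PP},
\]
which contradicts $D^{\kappa}_{PP}\ge0$. The claim is proved.

By the last assertion of Lemma \ref{eqH},
$V^{\kappa}(\cdot,\kappa P_{*})=o(1-\kappa)$ uniformly. Therefore, on
$\mathcal{C}$,
\[
0\le\lim_{\kappa\to1}\frac{D^{\kappa}}{1-\kappa}
=PH_{P}-\gamma H+\gamma\Big(1-\frac{P}{P_{*}}\Big)\Pi H(\cdot,0)=:\psi .
\]
By \eqref{steiner} and \eqref{zeta}, $\psi>0$ at $P=0$. At a zero with
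$0<P\le P_{b}(\theta)$ we would have $\psi_{P}=0$, and so $\psi(\theta,0)=0$,
because $\psi(\theta,\cdot)$ is affine on $[0,P]$. At a zero with
$P>P_{b}(\theta)$ we would have $\mathcal{D}\psi\ge0$, against \eqref{Dpsi}. Hence
$\psi>0$.
\end{proof}

\subsection{Limits of single-peaked solutions}

\begin{lemma}\label{closed}
Let $\Omega_{j}\to\Omega$ smoothly, all boundaries having positive curvature. Let
$u_{j}$ and $u$ be solutions in $\Omega_{j}$ and $\Omega$. Assume that
$u_{j}\to u$ in $C^{2}(\overline{\Omega})$ after pulling back by diffeomorphisms
that converge smoothly to the identity. Then $u$ is single-peaked if and only if
$u_{j}$ is single-peaked for all large $j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{closed}]
If $u$ is single-peaked, its critical point is nondegenerate by Lemma \ref{coord},
and $\nabla u\neq0$ on $\partial\Omega$. So $u_{j}$ is single-peaked for large $j$.

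For the converse we first record an estimate for a single-peaked solution. Put
$h(P):=\frac12\{H(\theta,P)+H(\theta+\pi,P)\}$. Proposition \ref{super} gives
$Ph'-\gamma h>c$, and $h(P_{*})=J(P_{*})$. Integrating, we find
\begin{equation}\label{width}
J(P)-h(P)\ge\omega(P,P_{*}):=
P^{\gamma}\int_{P}^{P_{*}}\frac{c-tJ'(t)+\gamma J(t)}{t^{\gamma+1}}\,dt .
\end{equation}
For $0<P<P_{*}$, the function $\omega$ is continuous, and it is positive by
\eqref{key1}.

Now let the $u_{j}$ be single-peaked. After passing to a subsequence and
translating, we may put their critical points at the origin. Let $H_{j}$ and
$A_{j}$ be the associated functions. Let $p$ be a critical point of $u$, and put
$P_{0}:=F(u(p))$. Lemma \ref{coord} gives
$P_{0}\ge\frac12\min_{\partial\Omega}|\nabla u|^{2}>0$ in the limit. So
$u(p)=M(P_{0})$ and $\Delta u(p)<0$.

Suppose that $P_{0}<F(\max u)$. Take a unit eigenvector $e=n(\theta_{0})$ of
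$D^{2}u(p)$ with negative eigenvalue. As $t\downarrow0$, the direction of
$-\nabla u(p\pm te)$ tends to $\pm e$. By the formulas in the proof of
Lemma \ref{eqH}, the $H_{j}$ are uniformly Lipschitz near $P=P_{0}$, and the
$A_{j}$ are uniformly Lipschitz. We evaluate \eqref{H} at the points $p\pm te$,
add, and let first $j\to\infty$ and then $t\to0$. The terms $(Px-A_{j})\cdot n$
cancel, and we obtain
\[
H_{j}(\theta_{0},P_{0})+H_{j}(\theta_{0}+\pi,P_{0})\to2J(P_{0}).
\]
This contradicts \eqref{width}. Hence every critical point of $u$ is a global
maximum point, and Lemma \ref{basic} (iii) applies.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{s5}

We keep Notation \ref{not4}.

\subsection{A quadratic form on the cylinder}

\begin{lemma}\label{index}
Let $\max P_{b}<P_{1}<P_{*}$. If $\varepsilon>0$ is small enough, then the form
\[
Q_{t}(\xi):=\int_{0}^{t}\!\!\int_{S^{1}}
\Big(\frac{\xi_{P}^{2}}{b+\varepsilon}+\xi_{\theta}^{2}-\xi^{2}\Big)\,d\theta\,dP,
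\qquad\xi\in H^{1}(S^{1}\times(0,t)),
\]
has exactly one negative eigenvalue for every $0<t\le P_{1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{index}]
On $S^{1}\times[0,P_{1}]$, the coefficient $b$ is bounded, and the function $\psi$
of Proposition \ref{super} is $C^{1,1}$ and positive. For small $\delta>0$, the
function $\widetilde{\psi}:=\psi-\delta P^{2}$ is still positive, and
$\mathcal{D}\widetilde{\psi}\le-2\delta$. So for small $\varepsilon$,
\begin{equation}\label{Deps}
\mathcal{D}_{\varepsilon}\widetilde{\psi}:=\widetilde{\psi}_{PP}
+(b+\varepsilon)(\widetilde{\psi}+\widetilde{\psi}_{\theta\theta})\le0
\qquad\mbox{almost everywhere}.
\end{equation}

We show that the kernel of $Q_{t}$ is spanned by $\cos\theta$ and $\sin\theta$.
These two functions belong to it. Let $\xi$ be any element of the kernel, and put
$K(\theta,P):=\int_{0}^{P}\xi(\theta,r)\,dr$. Testing with
$\int_{P}^{t}\chi(\theta,r)\,dr$, where $\chi$ is smooth, gives
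\[
K+K_{\theta\theta}=-\frac{K_{PP}}{b+\varepsilon}\in L^{2}.
\]
Hence $K\in H^{2}$ and $\mathcal{D}_{\varepsilon}K=0$. Testing with functions of
$\theta$ alone shows that $K(\cdot,t)$ is a combination of $\cos\theta$ and
$\sin\theta$. So $K_{0}:=K-\frac{P}{t}K(\cdot,t)$ solves
$\mathcal{D}_{\varepsilon}K_{0}=0$ and vanishes at $P=0$ and $P=t$.

The quotient $K_{0}/\widetilde{\psi}\in H^{2}$ solves a uniformly elliptic
equation with bounded coefficients, whose zeroth-order coefficient is nonpositive
by \eqref{Deps}. In two variables, an $H^{2}$ solution of such an equation has no
positive interior maximum and no negative interior minimum unless it is constant
(Theorem 9.6 of \cite{GT}). Thus $K_{0}=0$ and $\xi=K(\cdot,t)/t$, as required.

Next, rescale $(0,t)$ to $(0,1)$. Up to the factor $t$, the only coefficient of
the form that depends on $t$ is $t^{-2}(b(\theta,tP)+\varepsilon)^{-1}$. It is
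bounded above and below, locally uniformly in $t$, and it converges almost
everywhere when $t$ converges. Each min--max eigenvalue is then upper
semicontinuous in $t$ by dominated convergence, and lower semicontinuous by weak
lower semicontinuity and Rellich's theorem. As the kernel has constant dimension,
the number of negative eigenvalues does not depend on $t$.

For $t<\min P_{b}$ we have $b=0$, and the eigenvalues are
$k^{2}-1+\pi^{2}l^{2}/(\varepsilon t^{2})$ with $k\in\mathbb{Z}$ and
$l=0,1,2,\dots$. For small $t$ exactly one of them is negative.
\end{proof}

\subsection{The second eigenvalue}

\begin{proof}[Proof of Theorem \ref{second}]
For $\phi\in C^{\infty}(\overline{\Omega})$, with no boundary condition, put
$\eta:=(\phi/q)\circ X$ and
\[
\mathcal{Q}(\phi):=\int_{\Omega}\big(|\nabla\phi|^{2}-f'(u)\phi^{2}\big)
-\int_{\partial\Omega}\frac{\partial_{n}q}{q}\phi^{2}
+\int_{S^{1}}P_{b}\,(\eta'^{2}-\eta^{2})\,d\theta .
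\]
We claim that $\mathcal{Q}$ is not negative definite on any two-dimensional
subspace. A point has zero capacity in the plane, so it is enough to consider
functions $\phi$ that vanish near the origin.

For such $\phi$, put $\xi:=\phi/q$ on $\mathcal{C}_{+}$ and $\xi:=\eta(\theta)$ for
$P\le P_{b}(\theta)$. This is a Lipschitz function which vanishes near $P=P_{*}$.
From $L_{u}\nabla u=0$ we get $L_{u}q=-q|\nabla\theta|^{2}$. Hence the first two
terms of $\mathcal{Q}(\phi)$ add up to
\[
\int_{\Omega}q^{2}\big(|\nabla\xi|^{2}-|\nabla\theta|^{2}\xi^{2}\big)\,dx
=\iint_{\mathcal{C}_{+}}\big(q^{4}\xi_{P}^{2}+\xi_{\theta}^{2}-\xi^{2}\big)\,
d\theta\,dP,
\]
where we used \eqref{conj}. The third term is the integral of
$\xi_{\theta}^{2}-\xi^{2}$ over $\{P<P_{b}\}$, where $\xi_{P}=0$. Therefore
$\mathcal{Q}(\phi)\ge Q_{P_{1}}(\xi)$ for $P_{1}$ close to $P_{*}$ and every
$\varepsilon>0$. The claim now follows from Lemma \ref{index}.

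Let $\phi_{1},\phi_{2}$ be the first two Dirichlet eigenfunctions of $L_{u}$. The
claim gives $\mu_{2}(u)\ge0$. Suppose that $\mu_{2}(u)=0$. Then
$\mathcal{Q}(\phi_{1})<0$, so by the claim $\mathcal{Q}$ is nonnegative on the
$\mathcal{Q}$-orthogonal complement of $\phi_{1}$. This complement contains
$\phi_{2}$, and $\mathcal{Q}(\phi_{2})=0$. By the Cauchy--Schwarz inequality,
$\phi_{2}$ is $\mathcal{Q}$-orthogonal to the complement, as well as to $\phi_{1}$.
Consequently,
\[
0=\mathcal{Q}(\phi_{2},\chi)=\int_{\partial\Omega}\chi\,\partial_{n}\phi_{2}
\qquad\mbox{for all $\chi\in C^{\infty}(\overline{\Omega})$}.
\]
The Cauchy data of $\phi_{2}$ thus vanish, and unique continuation gives
$\phi_{2}=0$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{s6}

In this section $d\ge2$ and $\lambda>0$ are arbitrary. The theorem follows from a
comparison between two solutions.

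\begin{proposition}\label{two}
Let $u$ solve \eqref{eq} in $\Omega$, and let $\widetilde{u}$ solve it, with the
same $\lambda$, in a smooth convex domain $\widetilde{\Omega}\subset\Omega$. Put
$v:=u^{-m/2}$ and $\widetilde{v}:=\widetilde{u}^{\,-m/2}$.
\begin{enumerate}
\item[(i)] If $\mu_{1}(u)>0$, then
$\widetilde{v}(y)\ge v(x)+\nabla v(x)\cdot(y-x)$ for all $x\in\Omega$ and
$y\in\widetilde{\Omega}$.
\item[(ii)] If $\mu_{1}(u)=0$, then $\widetilde{\Omega}$ is not relatively compact
in $\Omega$, and $\max\widetilde{u}=\max u$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{two}]
Both $v$ and $\widetilde{v}$ solve $\Delta v=\beta(v,\nabla v)$, where
$\beta(t,p)=t^{-2}C(t,p)$ and
\[
C(t,p):=\Big\{\Big(1+\frac2m\Big)|p|^{2}+\frac{m\lambda}{2}(1+a)\Big\}t
-\frac{m\lambda}{2}\Big(at^{3}+\frac1t\Big).
\]
The function $C$ is strictly concave in $t>0$. Linearizing the change of unknown
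gives, for every smooth $\phi$,
\begin{equation}\label{lin}
-L_{u}\Big(\frac{u}{v}\phi\Big)
=\frac{u}{v}\big(\Delta\phi-\beta_{p}\cdot\nabla\phi-\beta_{t}\phi\big).
\end{equation}
Define
\[
k(x,y):=v(x)+\nabla v(x)\cdot(y-x)-\widetilde{v}(y),\qquad
\Phi(x):=\frac{u(x)}{v(x)}\max_{y\in\widetilde{\Omega}}k(x,y).
\]
Since $\widetilde{v}\to\infty$ at $\partial\widetilde{\Omega}$, the maximum is
attained on a set $Y(x)$ which stays in a compact subset of $\widetilde{\Omega}$,
locally uniformly in $x$. So $\Phi$ is locally semiconvex. It is bounded, and
\begin{equation}\label{bar}
\Phi(x)\le\overline{\Phi}(x):=u(x)+\frac m2\sup_{y\in\widetilde{\Omega}}
\nabla u(x)\cdot(x-y).
\end{equation}
The function $\overline{\Phi}$ is continuous on $\overline{\Omega}$. By the
convexity of $\Omega$ it is nonpositive on $\partial\Omega$, and it is negative
there if $\widetilde{\Omega}$ is relatively compact in $\Omega$.

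Fix $x\in\Omega$ and $y\in Y(x)$. Put $t:=v(x)$,
$\widetilde{t}:=\widetilde{v}(y)$, $r:=\widetilde{t}/t$ and
$p:=\nabla v(x)=\nabla\widetilde{v}(y)$. With $\phi(z):=k(z,y+r(z-x))$, the smooth
function $\frac uv\phi$ touches $\Phi$ from below at $x$. At this point,
\begin{gather*}
\phi=t+p\cdot(y-x)-\widetilde{t},\qquad \nabla\phi=D^{2}v\,(y-x),\\
\Delta\phi=(2r-1)\Delta v+\nabla\Delta v\cdot(y-x)-r^{2}\Delta\widetilde{v}(y).
\end{gather*}
Using $\nabla\Delta v=\beta_{t}p+D^{2}v\,\beta_{p}$ and \eqref{lin}, we obtain
\begin{equation}\label{defect}
-L_{u}\Big(\frac uv\phi\Big)(x)=\frac{u}{v^{3}}
\big\{C(t,p)+C_{t}(t,p)(\widetilde{t}-t)-C(\widetilde{t},p)\big\}\ge0,
\end{equation}
with equality only if $\widetilde{t}=t$. Let $\delta(x)$ be the minimum of the
right-hand side over $y\in Y(x)$; it is a lower semicontinuous function. By
semiconvexity, $-L_{u}\Phi\ge\delta$ in the sense of distributions.

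Assume $\mu_{1}(u)>0$. The solution of $L_{u}w=1$ with boundary value $1$ is
positive. By \eqref{bar}, a positive supremum of $\Phi/w$ would be attained inside
$\Omega$, and \eqref{defect} excludes this. Hence $\Phi\le0$, which is (i).

Assume $\mu_{1}(u)=0$, and let $\phi_{1}>0$ be the eigenfunction. Green's formula
on $\{\phi_{1}>\varepsilon\}$, applied to mollifications of $\Phi$, gives for small
$\varepsilon>0$
\[
\int_{\{\phi_{1}>\varepsilon\}}(\phi_{1}-\varepsilon)\,\delta
\le\int_{\{\phi_{1}=\varepsilon\}}\Phi\,|\nabla\phi_{1}|
-\varepsilon\lambda\int_{\{\phi_{1}>\varepsilon\}}f'(u)\Phi .
\]
Letting $\varepsilon\to0$, we find
$0\le\int_{\Omega}\phi_{1}\delta
\le\int_{\partial\Omega}\overline{\Phi}\,|\nabla\phi_{1}|\le0$. Thus
$\overline{\Phi}=0$ on $\partial\Omega$, which proves the first assertion of (ii).
Also $\delta=0$ almost everywhere, and hence everywhere by lower semicontinuity. At
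a maximum point $x$ of $u$, the set $Y(x)$ consists of the maximum points of
$\widetilde{u}$. So $\delta(x)=0$ means $\max\widetilde{u}=\max u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $\lambda>\lambda_{0}$, and place the origin in $\Omega$. The function
$\overline{u}_{\lambda_{0}}(\sqrt{\lambda/\lambda_{0}}\,x)$ solves \eqref{eq} in
$\sqrt{\lambda_{0}/\lambda}\,\Omega$, which is relatively compact in $\Omega$. By
Proposition \ref{two} (ii), no solution has $\mu_{1}=0$. In particular,
$\mu_{1}(\overline{u}_{\lambda})>0$.

Let $u$ be any solution with $\mu_{1}(u)>0$. Proposition \ref{two} (i), with
$\widetilde{u}=\overline{u}_{\lambda}$ and $y=x$, gives
$u\ge\overline{u}_{\lambda}$, so $u=\overline{u}_{\lambda}$. With arbitrary $y$, it
then says that $\overline{u}_{\lambda}^{\,-m/2}$ is convex. This proves (i), and
(iii) for $\lambda>\lambda_{0}$.

We have $\mu_{1}(\overline{u}_{\lambda_{0}})=0$, since otherwise the implicit
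function theorem would produce solutions for some $\lambda<\lambda_{0}$. By
Proposition \ref{two} (ii), any solution
$\widetilde{u}\le\overline{u}_{\lambda_{0}}$ has the same maximum as
$\overline{u}_{\lambda_{0}}$. The two therefore touch at an interior point and
coincide by the strong maximum principle. This proves (ii). By compactness,
$\overline{u}_{\lambda}\to\overline{u}_{\lambda_{0}}$ as
$\lambda\downarrow\lambda_{0}$, which gives the remaining case of (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Lemma \ref{basic} and Theorem \ref{first}. By
Theorem \ref{first} (iii) and Lemma \ref{basic} (iii), the maximal solution is
single-peaked. For $\lambda>\lambda_{0}$ it is nondegenerate, with Morse index
zero.

To prove (ii), dilate so that $\lambda=1>\lambda_{0}(\Omega)$. Choose a disc
$\Omega_{1}\supset\Omega$ and consider the Minkowski combinations
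\[
\Omega_{t}:=(1-t)\Omega+t\Omega_{1},\qquad0\le t\le1 .
\]
They form a smooth family of smooth domains with positive boundary curvature. They
contain $\Omega$, so $\lambda_{0}(\Omega_{t})<1$. Let $\mathcal{U}_{t}$ be the set
of single-peaked solutions in $\Omega_{t}$ other than the maximal one. By
Theorems \ref{second} and \ref{first},
\begin{equation}\label{one}
\mu_{1}(u)<0<\mu_{2}(u)\qquad\mbox{for all $u\in\mathcal{U}_{t}$}.
\end{equation}

Let $u_{j}\in\mathcal{U}_{t_{j}}$ and $t_{j}\to t$. Since $\alpha<\max u_{j}<1$, a
subsequence converges in $C^{2}$ to a solution $u$ in $\Omega_{t}$. It is
single-peaked by Lemma \ref{closed}. It satisfies $\mu_{1}(u)\le0$, so it is not
maximal, by Theorem \ref{first} (i). Hence $u\in\mathcal{U}_{t}$.

Conversely, by \eqref{one} and the implicit function theorem, each
$u\in\mathcal{U}_{t}$ has a locally unique continuation to nearby values of $t$.
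The continuation is positive because $\nabla u\neq0$ on the boundary. It is
single-peaked by Lemma \ref{closed}, and it is not maximal because $\mu_{1}<0$. It
follows that $\#\mathcal{U}_{t}$ is finite and independent of $t$.

We compute this number in the disc, where all solutions are single-peaked by
\cite{GNN}. Modify $f$ outside $[0,1]$ so that it is bounded and $C^{1}$, positive
on $(-\infty,0)$ and negative on $(1,\infty)$. The fixed points of
$u\mapsto(-\Delta)^{-1}f(u)$ in $C(\overline{\Omega}_{1})$ are then zero and the
solutions of \eqref{eq}. The map is compact with bounded range, so their
Leray--Schauder indices add up to $1$. Zero and the maximal solution each have
index $1$, while each element of $\mathcal{U}_{1}$ has index $-1$ by \eqref{one}.
Thus $\#\mathcal{U}_{0}=\#\mathcal{U}_{1}=1$. The strict inequality
$\underline{u}_{\lambda}<\overline{u}_{\lambda}$ follows from the strong maximum
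principle, and (ii) is proved.

Finally, if the convex domain $\Omega$ is symmetric with respect to a line, the
method of moving planes \cite{GNN} shows that all critical points of any solution
lie on that line. With two distinct lines of symmetry, every solution is therefore
single-peaked, and (iii) follows from (ii).
\end{proof}

\end{document}
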